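# Alternate and Conquer: a short proof of the Gaspers–Sorkin bounds for Max 2-CSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaspers and Sorkin showed that Max 2-CSP with domain size $r$ can be solved in polynomial space and in time $r^{n/5+o(n)}$ on cubic graphs, $r^{7m/40+o(m)}$ for maximum degree 4, and $r^{9m/50+o(m)}$ in general. We give a short, self-contained proof. In a cubic graph, take a sparse edge cut and branch on ends of cut edges, alternating between the two sides. For each side, its size plus three times the size of the cut drops by at least 10 in every two steps, which gives the exponent $n/5$. One further induction handles larger degrees. We also derive both of their bounds for counting dominating sets.

## 1. Introduction

An instance of Max 2-CSP consists of a simple graph $G=(V,E)$ with $n$ vertices and $m$ edges, a set $[r]$ of $r\ge2$ colours, and real score tables. The task is to find $\phi:V\to[r]$ maximizing
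$$s_\emptyset+\sum_{v\in V}s_v(\phi(v))+\sum_{uv\in E}s_{uv}(\phi(u),\phi(v)).$$
We write $|G|$ for the number of vertices and $\Delta(G)$ for the maximum degree. The notation $O^*$ hides a fixed polynomial in the input size.

**Theorem 1.** *Max 2-CSP can be solved deterministically, in polynomial space, in time*

1. *$O^*(r^{n_3/5})$ if $\Delta(G)\le3$, where $n_3$ is the number of vertices of degree 3 (for cubic graphs the exponent is $n/5=2m/15$);*
2. *$O^*(r^{7m/40})$ if $\Delta(G)\le4$;*
3. *$O^*(r^{9m/50})$ in general.*

This is the main theorem of Gaspers and Sorkin [GS17, Theorem 3.1], with polynomial factors in place of their subexponential ones. Section 6 deduces their other two main bounds [GS17, Theorems 5.1 and 5.2], which are $3^{n/5+o(n)}$ and $O(1.5183^n)$, in slightly stronger form.

**Theorem 2.** *The dominating sets of every cardinality can be counted in polynomial space, in time $O^*(3^{n/5})$ if $\Delta(G)\le3$, and in time $O^*(2^{3n/5})=O(1.5158^n)$ in general.*

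### Previous results

Scott and Sorkin [SS07] obtained the exponents $n/4$, $3m/16$ and $19m/100$. The improvement in [GS17] has three parts.

- It cites the Monien–Preis bisection theorem [MP06].
- It maintains a vertex separator, which it repairs and rebalances while branching. The analysis has nine cases and a six-term measure with balance indicators and a logarithm. The weights solve a linear program with seventeen constraints besides nonnegativity.
- It cites [SS07, Theorem 22], another linear-programming analysis, for larger degrees.

Edwards [E16] independently obtained the same cubic and general exponents. I know his proof only through [GS17], which describes it as separator-based and algorithmically similar.

Recently Gaspers [G26] found smaller separators and hence smaller exponents. His polynomial-space result [G26, Appendix C.4] reruns the constraint system of [GS17] and again invokes the Scott–Sorkin theorem. He also reports two preprints that claim a subexponential algorithm for #3-SAT, which would supersede several bounds of this kind. We do not use them, and we claim no speed record.

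### What is new

The contribution is the proof.

- Lemma 4, a single count, replaces the whole Separate, Measure and Conquer analysis. No vertex ever changes sides, and the algorithm never inspects the balance while branching.
- Lemma 5, a two-case induction, replaces the Scott–Sorkin theorem.
- Theorem 2 calls Theorem 1 as a subroutine, so the second separator algorithm of [GS17] and its analysis are not needed.

The only other ingredient is a sparse cut. A reader who accepts the Monien–Preis theorem, as [GS17] does, needs only Sections 2–4 to recover the Max 2-CSP bounds of [GS17]. Section 5 constructs the cut directly, so that this citation is unnecessary too.

### Borrowed ideas

The local operations and the pivot rule for large degrees are from [SS07], and their algebraic form is from [SS09]. Lemma 5 uses degree weights in the manner of [SS07, EM15], and a penalty for regular graphs in the manner of [GS12].

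The introduction of [GS17] predicts the exponent $1/5$ under the optimistic assumption that two symmetric cases occur equally often. Keeping an edge cut lets us enforce that assumption. Bisection-guided branching is used for other problems in [HJS20, J+26]. As I recall, alternating between the sides also appears in that line of work, and I do not claim that idea as new.

The construction in Section 5 is that of Gaspers [G26], who builds on [GW95, L17].

## 2. The algorithm

We compute, over any commutative semiring, the value
$$Z=s_\emptyset\sum_{\phi:V\to[r]}\ \prod_{v\in V}s_v(\phi(v))\prod_{uv\in E}s_{uv}(\phi(u),\phi(v)).$$
Thus the bounds of Theorem 1 hold in every such semiring, when time is counted in semiring operations.

Max 2-CSP is the case $(\max,+)$. There every intermediate value is a sum of at most $n+m+1$ input scores. An optimal colouring is recovered with at most $nr$ further runs on the same graph, by fixing one vertex at a time with scores $-\infty$.

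We use three operations. Each is correct by distributivity.

- **Branch** on $v$. For each colour $c$, absorb $s_v(c)$ into $s_\emptyset$ and each $s_{uv}(\cdot,c)$ into $s_u$. This gives $r$ instances on $G-v$, whose values sum to $Z$.
- **Reduce** a vertex $v$ of degree at most 2. Multiply the factors involving $v$ and sum over the colour of $v$. The result is one factor on the neighbours of $v$, which we merge with any existing factor on the same set. In the graph, $v$ is deleted, and if it had two nonadjacent neighbours they are joined.
- **Split** the graph into components, solve them separately, and multiply the values.

These operations keep the graph simple, and **they never increase a degree**.

Call a graph *reduced* if it has no vertex of degree at most 2; it may be empty. A *step at $v$* consists of branching on $v$ and then reducing vertices until the graph is reduced.

For a partition $(A,B)$ of the vertices, an edge *crosses* if it has one end in each part. The following lemma is proved in Section 5.

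**Lemma 3 (sparse cut).** *There are a constant $n_0\ge1$ and a deterministic polynomial-time algorithm that, given a connected cubic graph with more than $n_0$ vertices, finds a partition $(A,B)$ whose number $k$ of crossing edges satisfies $3k<\min(|A|,|B|)$.*

The algorithm reduces the input graph, splits it, and calls the following procedure on each component.

> **Solve**$(G)$, for a nonempty connected reduced graph $G$.
>
> **(a)** If $G$ is cubic and $|G|>n_0$, take $(A,B)$ from Lemma 3. While there is a crossing edge, make a step at an end of one. Use the end in $A$ at odd-numbered steps and the end in $B$ at even-numbered steps.
>
> **(b)** Otherwise make one step, at a vertex of maximum degree. If possible, choose one that has a neighbour of smaller degree.
>
> Then, in each branch, split the remaining graph and call Solve on each component.

Ties, including the order of reductions, are broken by a fixed order of the vertices. All choices therefore depend only on the graph. A call that makes $t\ge1$ steps has $r^t$ branches, all ending with the same components $H$. Define
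$$D(G)=t+\max_H D(H),$$
where an empty maximum is 0.

The number of branches in this call and all its descendants is at most $|G|\,r^{D(G)}$. Indeed, $\sum_H|H|<|G|$, so by induction the number is at most
$$r^t\Big(1+\sum_H|H|\,r^{D(H)}\Big)\le |G|\,r^{D(G)}.$$
Hence Solve takes time $O^*(r^{D(G)})$. Run depth first, it uses polynomial space. It remains to bound $D(G)$.

## 3. Cubic graphs

**Lemma 4.** *Run the loop in (a) on a cubic graph, starting from any partition $(A,B)$ with $k$ crossing edges. If the loop makes $t$ steps, then every remaining component $H$ satisfies*
$$|H|+5t\le\max(|A|,|B|)+3k+1.$$

*Proof.* Let $a$ and $b$ be the current sizes of the two sides, and $c$ the current number of crossing edges. A reduction never increases $c$: if a path $xvy$ is replaced by a crossing edge $xy$, then $xv$ or $vy$ was crossing.

Since degrees never increase, the graph is cubic before each step. Consider a step at $v\in A$, where $v$ has $j\ge1$ neighbours in $B$. Deleting $v$ lowers its three neighbours to degree 2, so they too disappear in this step. Thus $a$, $b$ and $c$ drop by at least $4-j$, $j$ and $j$, respectively. Hence
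$$a+3c\ \text{ drops by at least }\ 4+2j\ge6,\qquad b+3c\ \text{ drops by at least }\ 4j\ge4.$$
For a step in $B$ the roles are exchanged. The sides alternate, so after $t$ steps both quantities have dropped by at least $5t-1$. At the end $c=0$, so $H$ lies within one side. ∎

For the cut of Lemma 3, the right-hand side in Lemma 4 is at most $|G|$. So $t+|H|/5\le|G|/5$. Also $D(G)\le|G|\le n_0$ for graphs with at most $n_0$ vertices. By induction,
$$D(G)\le |G|/5+n_0\qquad\text{for every connected cubic }G.\tag{1}$$
If the input has maximum degree at most 3, the initial reductions leave a cubic graph with at most $n_3$ vertices. This proves Theorem 1(1).

**Remark (Monien–Preis in place of Lemma 3).** For every $\varepsilon>0$, every sufficiently large cubic graph has a partition with $|A|=|B|$ and $k\le(1/6+\varepsilon)|G|$ [MP06], computable in polynomial time [FH06]. Use this partition in (a), with $n_0\ge1/\varepsilon$ large enough. Then $|H|\le|G|/2$, and Lemma 4 gives $|H|+5t\le(1+4\varepsilon)|G|$. The same induction yields
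$$D(G)\le|G|/5+2\varepsilon|G|+n_0.$$
The extra term $2\varepsilon|G|$ passes unchanged through the next section. This gives the three exponents up to an arbitrarily small linear term, as in [GS17].

## 4. Larger degrees

Give vertices of degree $3,4,5$ the weights $4,7,9$, and let $w(G)$ be the total weight. Put $\rho(G)=\Delta(G)$ if $G$ is regular, and $\rho(G)=\Delta(G)-1$ otherwise.

**Lemma 5.** *If $G$ is connected and reduced, and $\Delta(G)\le5$, then*
$$D(G)\le\frac{w(G)+\rho(G)}{20}+n_0.$$

*Proof.* We use induction on $|G|$. The cubic case follows from (1), so let $d=\Delta(G)\in\{4,5\}$. Solve makes one step, at a vertex $v$ of degree $d$. If nothing remains, then $D(G)=1\le n_0$. Otherwise it suffices to show that $w+\rho$ drops by at least 20 from $G$ to each remaining component $H$.

*Case 1: $H$ is not $d$-regular.* Then $\rho(H)\le d-1$. No vertex gains weight, and a neighbour of $v$ of degree $3,4,5$ loses at least $4,3,2$, respectively. So $w$ drops by at least
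$$7+4\cdot3=19\quad(d=4),\qquad 9+5\cdot2=19\quad(d=5).$$
If $G$ is regular, then $\rho$ drops by at least 1 as well. If $G$ is not regular, then by connectivity the chosen $v$ has a neighbour of smaller degree. In that case $w$ drops by at least 20, and $\rho$ does not increase.

*Case 2: $H$ is $d$-regular.* Every neighbour of $v$ has lost an edge, so none of them lies in $H$. Hence $w$ drops by at least $7+4\cdot4=23$, while $\rho$ increases by at most 1. ∎

*Proof of Theorem 1(2) and (3).* The initial reductions increase neither $m$ nor $\Delta$, so we may assume that $G$ is connected and reduced.

If $\Delta(G)\le4$, each weight is at most $7/4$ times the degree. So $w(G)\le7m/2$, and Lemma 5 gives $D(G)\le7m/40+n_0+1$.

If $\Delta(G)\le5$, each weight is at most $9/5$ times the degree. So $w(G)\le18m/5$, and
$$D(G)\le 9m/50+n_0+1.\tag{2}$$

If $\Delta(G)\ge6$, the step in (b) removes at least 6 edges. Since $6\cdot9/50>1$, inequality (2) extends to all $G$ by induction. ∎

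## 5. Proof of Lemma 3

We assign nearly parallel vectors to adjacent vertices and cut with a random hyperplane. Let $n=|G|$.

**The vectors.** Put $\lambda=0.705$. Then
$$2\lambda^2<1,\qquad \frac{2\lambda}{1+\lambda^2}>0.94>\cos\frac\pi9.$$
Define $f_v\in\mathbb R^V$ by $f_v(z)=\lambda^{\operatorname{dist}(v,z)}$. For an edge $uv$, the ratio $f_u(z)/f_v(z)$ is $\lambda$, $1$ or $1/\lambda$. Therefore
$$f_u(z)f_v(z)\ge\frac{\lambda}{1+\lambda^2}\big(f_u(z)^2+f_v(z)^2\big).$$
Summing over $z$ and using $\|f_u\|^2+\|f_v\|^2\ge2\|f_u\|\|f_v\|$, we see that the angle between $f_u$ and $f_v$ has cosine at least $0.94$.

Let $y_v$ be $f_v$ with all coordinates at distance more than $R$ from $v$ set to zero. We have $\|f_v\|\ge1$ and
$$\|f_v-y_v\|^2\le\sum_{i>R}3\cdot2^{i-1}\lambda^{2i},$$
which tends to 0 as $R\to\infty$. So there are absolute constants $R$ and $\theta<1/9$ such that, for every edge $uv$, the angle between $y_u$ and $y_v$ is at most $\theta\pi$.

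**The cut.** Let $g\in\mathbb R^V$ have independent standard normal coordinates. Put $\sigma_v=1$ if $\langle g,y_v\rangle\ge0$ and $\sigma_v=-1$ otherwise. Let $A$ and $B$ be the two sign classes.

By rotational symmetry, two vectors get different signs with probability equal to their angle divided by $\pi$. Hence $\mathbb E k\le 3\theta n/2$.

Vertices at distance more than $2R$ have vectors with disjoint supports, so their signs are independent and have mean zero. Hence $\mathbb E(\sum_v\sigma_v)^2=O(n)$. Since $2\min(|A|,|B|)=n-|\sum_v\sigma_v|$, Cauchy–Schwarz gives
$$\mathbb E\big[\min(|A|,|B|)-3k\big]\ge\frac{1-9\theta}{2}\,n-O(\sqrt n).\tag{3}$$
This is positive for large $n$, so the required cut exists.

**Finding it deterministically.** The proof of (3) used only the numbers $\mathbb E\,\sigma_u\sigma_v$. Each is determined by the signs of two nonzero linear forms in at most $K=6\cdot2^R$ coordinates of $g$. Up to renaming coordinates, these pairs of forms come from a finite list that does not depend on $G$.

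Hyperplanes have Gaussian measure zero. So, for any $\eta>0$, we can replace the normal distribution by the uniform distribution on a fixed list of $2^h$ rationals, changing each $\mathbb E\,\sigma_u\sigma_v$ by at most $\eta$. This lowers the bound (3) by $O(\sqrt\eta\,n)$. Fix $\eta$ so small that the bound remains positive for large $n$.

The coordinates of $g$ also need only be $K$-wise independent. Take the smallest field of characteristic 2 with at least $\max(n,2^h)$ elements, and identify the vertices with distinct field elements. Evaluate a uniformly random polynomial of degree less than $K$ at $z$, and use the first $h$ bits of the value to choose $g_z$ from the list. There are $O(n^K)$ such polynomials. We try them all, and one gives the required cut. ∎

This completes the proof of Theorem 1.

## 6. Counting dominating sets

This section proves Theorem 2. It uses inclusion–exclusion as in [NRD14, PW15, GS17] and, for large degrees, a symmetric version of van Rooij's weighted analysis [R10].

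Let $N[X]$ be the closed neighbourhood of $X$. The sum of $(-1)^{|Y|}$ over $Y\subseteq V\setminus N[X]$ is 1 if $X$ is dominating and 0 otherwise. Hence
$$\sum_{X\text{ dominating}}x^{|X|}=\sum_{X,Y\subseteq V:\ Y\cap N[X]=\emptyset}x^{|X|}(-1)^{|Y|}.\tag{4}$$
We evaluate (4) in $\mathbb Z[x]$. All intermediate polynomials have degree at most $n$ and coefficients of $O(n)$ bits.

**Maximum degree 3.** The right side of (4) is the value $Z$ of an instance on $G$ with three colours: "in $X$", "in $Y$" and "in neither". The vertex factors are $x$, $-1$ and $1$. An edge factor is 0 if the edge joins $X$ to $Y$, and 1 otherwise. Theorem 1(1) gives time $O^*(3^{n/5})$.

**General graphs.** Let $F$ be the bipartite graph on $V\times\{1,2\}$ that joins $(u,1)$ to $(v,2)$ when $v\in N[u]$. The right side of (4) is a weighted sum over the independent sets of $F$. It is therefore an instance on $F$ with two colours, "in" and "out". We solve it recursively.

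1. Reduce vertices of degree at most 1 until none remain. This changes no surviving edge factor.
2. If $\Delta(F)\le3$, apply Theorem 1(1) with $r=2$.
3. Otherwise take a vertex $v$ of maximum degree $d\ge4$. Recurse on $F-v$ (for $v$ out) and on $F-N[v]$ (for $v$ in and its neighbours out).

Let $\mu(F)=\sum_v\mu_{\deg v}$, where
$$\mu_0=\mu_1=0,\qquad(\mu_2,\dots,\mu_6)=(0.135,\ 0.22,\ 0.27,\ 0.29,\ 0.298),\qquad\mu_i=0.3\ \ (i\ge7).$$
Initially $\mu(F)\le0.6n$, so it suffices to prove the time bound $O^*(2^{\mu(F)})$. Rule 1 does not increase $\mu$. Rule 2 meets the bound because $\mu_3\ge1/5$. For rule 3, let $\mu$ drop by $P$ in the "out" branch and by $Q$ in the "in" branch, counting the ensuing uses of rule 1. We must show that
$$2^{-P}+2^{-Q}\le1.\tag{5}$$

The increments $\delta_i=\mu_i-\mu_{i-1}$ are nonincreasing for $i\ge2$, and $\mu_2\ge2\delta_4$. So any vertex that loses $j$ edges loses weight at least $j\delta_d$.

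The neighbours of $v$ are pairwise nonadjacent, so their other edges go to vertices outside $N[v]$. A neighbour of degree $i$ therefore contributes at least
$$q_i=\mu_i+(i-1)\delta_d$$
to $Q$. It contributes at least $p_i=\delta_i$ to $P$ if $i\ge3$. If $i=2$, it is deleted in the "out" branch too, by rule 1, and contributes at least $p_2=q_2$. The vertex $v$ contributes $\mu_d$ to both.

By convexity of $s\mapsto2^{-s}$, it suffices to check (5) when all $d$ neighbours have the same degree $i$. That is, we check the pairs $(\mu_d+dp_i,\ \mu_d+dq_i)$ for $2\le i\le d$. The table gives them in thousandths, with lower bounds in the last row.

| | $i=2$ | $i=3$ | $i=4$ | $i=5$ | $i=6$ | $i=7$ | $i\ge8$ |
|---|---|---|---|---|---|---|---|
| $d=4$ | 1010, 1010 | 610, 1550 | 470, 1950 | | | | |
| $d=5$ | 1065, 1065 | 715, 1590 | 540, 1940 | 390, 2140 | | | |
| $d=6$ | 1156, 1156 | 808, 1714 | 598, 2062 | 418, 2230 | 346, 2326 | | |
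| $d=7$ | 1259, 1259 | 895, 1868 | 650, 2232 | 440, 2386 | 356, 2456 | 314, 2484 | |
| $d\ge8$ | 1380, 1380 | 980, 2060 | 700, 2460 | 460, 2620 | 364, 2684 | 316, 2700 | 300, 2700 |

Both numbers increase down each column, so only the top entries matter. For these, $2^{-P}+2^{-Q}$ is at most
$$0.994,\quad0.997,\quad0.981,\quad0.991,\quad0.987,\quad0.984,\quad0.967.$$
This proves (5). The recursion has depth at most $2n$, so it uses polynomial space and time $O^*(2^{0.6n})$. ∎

## References

- **[E16]** K. Edwards. A faster polynomial-space algorithm for Max 2-CSP. *J. Comput. Syst. Sci.* 82(3), 2016.
- **[EM15]** K. Edwards, E. McDermid. A general reduction theorem with applications to pathwidth and the complexity of MAX 2-CSP. *Algorithmica* 72, 2015.
- **[FH06]** F. V. Fomin, K. Høie. Pathwidth of cubic graphs and exact algorithms. *Inf. Process. Lett.* 97, 2006.
- **[G26]** S. Gaspers. Path decompositions of sparse graphs via Gaussian sweeps and faster exponential algorithms. arXiv:2611.05146, 2026.
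- **[GS12]** S. Gaspers, G. B. Sorkin. A universally fastest algorithm for Max 2-Sat, Max 2-CSP, and everything in between. *J. Comput. Syst. Sci.* 78, 2012.
- **[GS17]** S. Gaspers, G. B. Sorkin. Separate, measure and conquer: faster polynomial-space algorithms for Max 2-CSP and counting dominating sets. *ACM Trans. Algorithms* 13(4), 2017. arXiv:1404.0753.
- **[GW95]** M. X. Goemans, D. P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. *J. ACM* 42, 1995.
- **[HJS20]** G. Hoi, S. Jain, F. Stephan. A faster exact algorithm to count X3SAT solutions. CP 2020. arXiv:2007.07553.
- **[J+26]** S. Jain, J. Peng, F. Stephan, H. Tang, M. Xiao. New algorithms for Parity-SAT and its bounded-occurrence versions. arXiv:2605.14093, 2026.
- **[L17]** R. Lyons. Factors of IID on trees. *Combin. Probab. Comput.* 26, 2017.
- **[MP06]** B. Monien, R. Preis. Upper bounds on the bisection width of 3- and 4-regular graphs. *J. Discrete Algorithms* 4, 2006.
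- **[NRD14]** J. Nederlof, J. M. M. van Rooij, T. C. van Dijk. Inclusion/exclusion meets measure and conquer. *Algorithmica* 69, 2014.
- **[PW15]** Mi. Pilipczuk, M. Wrochna. On space efficiency of algorithms working on structural decompositions of graphs. arXiv:1509.05896, 2015.
- **[R10]** J. M. M. van Rooij. Polynomial space algorithms for counting dominating sets and the domatic number. CIAC 2010.
- **[SS07]** A. D. Scott, G. B. Sorkin. Linear-programming design and analysis of fast algorithms for Max 2-CSP. *Discrete Optim.* 4, 2007.
- **[SS09]** A. D. Scott, G. B. Sorkin. Polynomial constraint satisfaction problems, graph bisection, and the Ising partition function. *ACM Trans. Algorithms* 5(4), 2009.
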